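\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Orientations of Ricci limit spaces by integration by parts}
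\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Honda proved that a Ricci limit space, collapsed or not, has at most two orientations, and that orientability passes to limits when the dimension does not drop.
We give short proofs of both results.
Uniqueness follows from one estimate: the moments of the distances between random points of a ball of radius $r$, viewed as functions of the center, have derivatives along the gradient of a test function that are bounded in $L^2$ independently of $r$.
Stability follows from the Rellich theorem and an identity for Gram determinants.
The proofs use no splitting maps, no flows of vector fields, and no continuity of tangent cones along geodesics.
The same estimate also recovers the constancy of the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
Fix $n\in\mathbb N$. A \textit{Ricci limit space} $(X,x,\meas)$ is a pointed measured Gromov-Hausdorff (mGH) limit of complete connected Riemannian $n$-manifolds $(M_i,x_i)$ with $\Ric\ge-(n-1)$, equipped with the measures $\mathcal H^n/\mathcal H^n(B_1(x_i))$.
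There is an integer $k=\dim X\le n$ such that the cotangent space of $X$ has dimension $k$ almost everywhere \cite{CC3,CN}.
Thus $\bigwedge^kT^*X$ is a measurable line bundle.

A \textit{test function} is a bounded Lipschitz function $f$ in the domain $\mathcal D(\Delta)\subset H^{1,2}(X)$ of the Laplacian such that $\Delta f\in H^{1,2}(X)$.
A \textit{test $k$-form} is a form $f_0\di f_1\wedge\cdots\wedge\di f_k$ in which all the $f_j$ are test functions.
Honda used these forms to express that a unit section of $\bigwedge^kT^*X$ does not jump.

\begin{definition}[Orientation, \cite{Honda}]
Let $k=\dim X$. A form $\omega\in L^\infty(\bigwedge^kT^*X)$ is an \textit{orientation} if $|\omega|=1$ a.e.\ and $\langle\omega,\eta\rangle\in H^{1,2}(X)$ for every test $k$-form $\eta$.
\end{definition}

Our purpose is to give simpler proofs of the two basic theorems on this notion, \cite[Theorems 1.2 and 1.3]{Honda}, with no additional hypotheses.

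\begin{theorem}[Uniqueness]\label{thm:unique}
Two orientations $\omega_1,\omega_2$ of a Ricci limit space satisfy $\omega_1=\omega_2$ a.e.\ or $\omega_1=-\omega_2$ a.e.
\end{theorem}

\begin{theorem}[Stability]\label{thm:stable}
Let Ricci limit spaces $(X_i,x_i,\meas_i)$ mGH-converge to $(X,x,\meas)$, with $\dim X_i=\dim X$ for all large $i$, and let $\omega_i$ be an orientation of $X_i$.
Then $X$ has an orientation $\omega$ such that a subsequence of $\omega_i$ converges to $\omega$ strongly in $L^p_{\mathrm{loc}}$ for every $p\in(1,\infty)$.
\end{theorem}

The convergence of forms in this statement is recalled in subsection \ref{sec:stable}.

The proof of Theorem \ref{thm:unique} in \cite{Honda} first shows that the sign $\sigma=\langle\omega_1,\omega_2\rangle$ is nearly constant on almost Euclidean balls, using harmonic splitting maps and a second-order differential structure.
It then carries the sign along a limit geodesic by the uniform Reifenberg property of Colding-Naber \cite{CN}, which rests on their H\"older continuity theorem for tangent cones.

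For noncollapsed RCD spaces without boundary, uniqueness and stability were later proved by Brena-Bru\`e-Pigati \cite{BBP} and, in terms of currents, by Mondino-Perales \cite{MP}. See Cavallucci-Marti-Mondino-Perales \cite{CMMP} for spaces with boundary.
These works use an open subset that is a topological manifold, and they do not cover collapsed limits.
We know of no earlier proof in the generality above other than that of \cite{Honda}.

We use no result of \cite{Honda}, and we do not discuss the applications to currents and cohomology given there.
Besides comparison geometry on manifolds, we need that almost every point is regular, together with the standard calculus and convergence theory of Sobolev functions.
These facts are stated in Section \ref{sec:pre}, and all of them are also used in \cite{Honda}.
Even the existence of $\dim X$, the one consequence of \cite{CN} that enters the statements, follows from our argument (Remark \ref{rem:dim}).

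\subsection{Organization of the paper}
Here is the idea of the proof of Theorem \ref{thm:unique}.
Choose finitely many random points in $B_r(y)$, and let $\Phi_r(y)$ be the expectation of a monomial in their distances from each other and from $y$, measured in units of $r$.
The gradient of $\Phi_r$ can have size $1/r$.
However, an integration by parts lets us move all the random points together with $y$ along a vector field, and then the distances change only at a rate proportional to $r$.
This gives
\[
\|\langle\di h,\di\Phi_r\rangle\|_{L^2}\le C\bigl(\|\Delta h\|_{L^2}+\|\di h\|_{L^2}\bigr)
\]
with $C$ independent of $r$.

By compactness, the average of $\sigma$ around $y$ cannot vanish when finitely many of these moments are close to their Euclidean values.
So the sign of the average, multiplied by a cutoff function of the moments, is a locally Lipschitz function $\sigma_r$.
As $r\to0$ it tends to $\sigma$, and $\langle\di h,\di\sigma_r\rangle$ tends to zero in $L^1_{\mathrm{loc}}$.
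It follows that $\sigma$ is constant.

Several ingredients are borrowed.
That the moments determine a space is Gromov's reconstruction theorem \cite[Chapter $3\frac12$]{Gromov}, for which we follow Vershik's proof \cite{Vershik}; such moments are the polynomials of Greven-Pfaffelhuber-Winter \cite{GPW}.
Lemma \ref{lem:segment} is a form of the segment inequality of Cheeger-Colding \cite{CC0}.
Controlling distances along a gradient field by its Hessian is a basic device in \cite{CN}, and Bru\`e-Semola \cite{BS} proved constancy of the dimension by using flows of Sobolev vector fields.
Our argument is an infinitesimal counterpart of theirs.
Recently Ren \cite{Ren} used uniform $L^2$-bounds for directional derivatives of volumes regularized by a Green function to study the density of the measure.
Finally, applying the Rellich theorem to the pairings $\langle\omega_i,\eta_i\rangle$ is an idea of \cite{Honda}. We replace the splitting maps and the covering argument that accompany it there by the identity \eqref{eq:rankone}.

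Section \ref{sec:pre} lists the results we quote, Section \ref{sec:mom} proves the estimate above, and Section \ref{sec:ori} proves the two theorems.

\section{Preliminaries}\label{sec:pre}
Our convention is $\Delta=\dive\nabla$. We write $P_t$ for the heat flow and $\fint$ for an average.
A space of dimension $0$ is a point, for which both theorems are trivial, so we assume $k\ge1$.
The inner product of forms is given by
\[
\langle\alpha_1\wedge\cdots\wedge\alpha_k,\beta_1\wedge\cdots\wedge\beta_k\rangle=\det(\langle\alpha_a,\beta_b\rangle)_{a,b}.
\]
If $\dim X=k$ and $\omega$ is a unit $k$-form, then any $k$-forms $\eta,\theta$ satisfy
\begin{equation}\label{eq:rankone}
\langle\omega,\eta\rangle\langle\omega,\theta\rangle=\langle\eta,\theta\rangle\quad\text{a.e.}
\end{equation}

\subsection{Structure of Ricci limit spaces}
For the first two facts see \cite{CC1,CC3,Cheeger}.
\begin{enumerate}
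\item[(R1)] The class of Ricci limit spaces is mGH-compact, and it is closed under passing to $(X,r^{-1}\dist,y,\meas/\meas(B_r(y)))$ for $y\in X$ and $r\in(0,1]$.
The measures have full support, vanish on spheres, and are doubling at bounded scales with constants depending only on $n$ and the bound.
A local Poincar\'e inequality holds, and $|\di f|$ equals the slope of $f$ a.e.\ when $f$ is Lipschitz.
Since differentials vanish a.e.\ on level sets, a locally Sobolev function with finitely many values is constant.

\item[(R2)] Let $\mathcal R^l$ be the set of $y$ at which the rescalings in (R1) converge, as $r\to0$, to $(\R^l,0)$ with normalized Lebesgue measure.
Then $\bigcup_{l\le n}\mathcal R^l$ has full measure, and the cotangent space has dimension $l$ a.e.\ on $\mathcal R^l$.
\end{enumerate}
A Ricci limit space is an $\mathrm{RCD}(-(n-1),\infty)$ space, so the following also holds; see \cite{AGS} and \cite[Corollary 3.3.9, Proposition 3.3.22, Section 3.5]{Gigli}.
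\begin{enumerate}
\item[(R3)] If $u\in L^2\cap L^\infty$ and $t>0$, then $P_tu$ is a test function.
Test $k$-forms span a dense subspace of the separable space $L^2(\bigwedge^kT^*X)$.
Test functions $f,g$ have Hessians, $\langle\di f,\di g\rangle$ belongs to $H^{1,2}(X)$, and
\begin{gather}
\di\langle\di f,\di g\rangle=\Hess f(\cdot,\nabla g)+\Hess g(\cdot,\nabla f),\label{eq:product}\\
\|\Hess f\|_{L^2}^2\le\|\Delta f\|_{L^2}^2+(n-1)\|\di f\|_{L^2}^2.\label{eq:bochner}
\end{gather}
\end{enumerate}

\subsection{Convergence of functions}
We realize an mGH-convergent sequence $X_i\to X$ of Ricci limit spaces inside one complete separable metric space $Z$ \cite[Theorem 3.15]{GMS}.
All sequences of functions in this subsection are \textit{uniformly bounded}.
We write $v_i\weakto v$ (weak convergence) if $\int\phi v_i\di\meas_i\to\int\phi v\di\meas$ for every bounded continuous $\phi$ on $Z$ with bounded support.
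We write $v_i\to v$ (strong convergence) if in addition $v_i^2\weakto v^2$.
A uniformly Lipschitz sequence $g_i\to g$ is called \textit{admissible} if $\|g_i\|_{H^{1,2}}\to\|g\|_{H^{1,2}}<\infty$.

The following facts are due to Gigli-Mondino-Savar\'e and Ambrosio-Honda.
\begin{enumerate}
\item[(C1)] \cite[Section 3]{AH} Every sequence has a weakly convergent subsequence, and $L^2$-norms are weakly lower semicontinuous.
If $v_i\weakto v$ and $w_i\to w$, then $v_iw_i\weakto vw$.
Strong convergence is preserved by sums and products.
It holds for locally uniformly convergent continuous functions, and for the indicators of $B_r(y_i)$ when $y_i$ converges.

\item[(C2)] (Rellich theorem; \cite[Theorems 6.3 and 6.8]{GMS}, \cite[Theorem 7.4]{AH}) If $u_i$ is bounded in $H^{1,2}$, then a subsequence converges strongly to a function in $H^{1,2}(X)$.

\item[(C3)] \cite[Theorem 5.7]{AH} Let $g_i\to g$ be admissible, and let $w_i\to w$ be uniformly Lipschitz and bounded in $H^{1,2}$.
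Then $\langle\di g_i,\di w_i\rangle\weakto\langle\di g,\di w\rangle$.
The convergence is strong if $w_i$ is admissible.

\item[(C4)] \cite[Proposition 10.2]{AH} Every test function $f$ on $X$ is the limit of an admissible sequence of test functions $f_i$ with $\|\Delta f_i\|_{L^2}\to\|\Delta f\|_{L^2}$.
\end{enumerate}
We call $\theta_i=g_{0,i}\di g_{1,i}\wedge\cdots\wedge\di g_{k,i}$ an \textit{admissible sequence of forms} with limit $\theta=g_0\di g_1\wedge\cdots\wedge\di g_k$ if $g_{0,i}\to g_0$ and the sequences $g_{j,i}\to g_j$, $j\ge1$, are admissible.
Expanding the determinant, (C1) and (C3) give, for two such sequences,
\begin{equation}\label{eq:gram}
\langle\theta_i,\theta_i'\rangle\to\langle\theta,\theta'\rangle .
\end{equation}
For a test form $\eta$ on $X$, we denote by $\eta_i$ test forms on $X_i$ obtained by applying (C4) to each factor. They form an admissible sequence with limit $\eta$.

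\section{Moments of small balls}\label{sec:mom}
\subsection{Definition and reconstruction}
Put $\psi(t)=(\max\{1-t,0\})^2$, a $C^1$-function.
For $y\in X$ and $r\in(0,1]$ let $\mu_{y,r}$ be the probability measure proportional to $\psi(\dist(y,\cdot)/r)\meas$.
List as $G_1,G_2,\ldots$ all monomials in variables $(t_{ab})_{0\le a<b\le l}$, for all $l\ge1$.

\begin{definition}[Moments]
With $l$ the integer belonging to $G_j$ and $y_0:=y$, set
\[
\Phi_{j,r}(y):=\int_{X^l}G_j\Bigl(\bigl(\dist(y_a,y_b)/r\bigr)_{a<b}\Bigr)\di\mu_{y,r}(y_1)\cdots\di\mu_{y,r}(y_l).
\]
Let $e_j^k$ be the constant value of $\Phi_{j,r}$ on $\R^k$ with Lebesgue measure.
\end{definition}

The function $\Phi_{j,r}$ is bounded in terms of $j$ alone.
It is unchanged when $\meas$ is multiplied by a constant, and it equals $\Phi_{j,1}$ for the distance $r^{-1}\dist$.
If $X_i\to X$ and $y_i\to y$, then $\mu_{y_i,r}$ converges weakly to $\mu_{y,r}$, and therefore
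\begin{equation}\label{eq:cont}
\Phi_{j,r}(y_i)\to\Phi_{j,r}(y).
\end{equation}
In particular
\begin{equation}\label{eq:regular}
\lim_{r\to0}\Phi_{j,r}(y)=e_j^k\qquad\text{for all }y\in\mathcal R^k.
\end{equation}

\begin{lemma}[Reconstruction]\label{lem:rec}
If $\Phi_{j,1}(y)=e_j^k$ for all $j$, then there is an isometry of $B_1(y)$ onto $B_1(0)\subset\R^k$ that sends $y$ to $0$ and $\meas$ to a multiple of Lebesgue measure.
\end{lemma}
\begin{proof}
Let $y_1,y_2,\ldots$ be independent with law $\mu_{y,1}$, let $z_1,z_2,\ldots$ be independent with the Euclidean law $\mu_{0,1}$, and put $y_0=y$, $z_0=0$.
A compactly supported measure is determined by its moments, so the arrays $(\dist(y_a,y_b))_{a,b\ge0}$ and $(|z_a-z_b|)_{a,b\ge0}$ have the same law.
Hence the two sequences can be coupled so that the arrays coincide almost surely.
By the law of large numbers, the empirical measures of the sequences almost surely converge weakly to $\mu_{y,1}$ and $\mu_{0,1}$.
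For such an outcome, $y_a\mapsto z_a$ extends to an isometry between the supports that carries $\mu_{y,1}$ to $\mu_{0,1}$.
Dividing by the weight $\psi$ gives the claim.
\end{proof}

\subsection{Derivatives along gradient vector fields}
Let $M$ be a complete $n$-manifold with $\Ric\ge-(n-1)$, and let $\meas$ be a multiple of its volume.
For a.e.\ pair $(y,z)$ the minimal geodesic $\gamma_{yz}:[0,1]\to M$ is unique, and $\dist$ is smooth near $(y,z)$.

\begin{lemma}\label{lem:segment}
For every Borel function $g\ge0$ on $M$, $\rho\in(0,2]$ and $s\in[0,1]$,
\[
\int_M\fint_{B_\rho(y)}g(\gamma_{yz}(s))\di\meas(z)\di\meas(y)\le C(n)\int_Mg\di\meas.
\]
\end{lemma}
\begin{proof}
By doubling, $\meas(B_\rho(y))$ and $\meas(B_\rho(z))$ are comparable when $\dist(y,z)<\rho$.
So exchanging $y$ and $z$ replaces $s$ by $1-s$ at the cost of a factor $C(n)$, and we may assume $s\ge1/2$.
The case $s=0$ is trivial, so this also proves the case $s=1$:
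\begin{equation}\label{eq:average}
\int_M\fint_{B_\rho(y)}g\di\meas\di\meas(y)\le C(n)\int_Mg\di\meas.
\end{equation}
For fixed $y$ and $s\ge1/2$, the map $z\mapsto\gamma_{yz}(s)$ is injective off the cut locus and sends $B_\rho(y)$ into itself.
By Bishop's comparison theorem its Jacobian is at least $s(\sinh(sd)/\sinh d)^{n-1}\ge c(n)$, where $d=\dist(y,z)\le2$.
Thus the inner average is at most $C(n)\fint_{B_\rho(y)}g\di\meas$, and \eqref{eq:average} applies.
\end{proof}

\begin{proposition}[Uniform bound for directional derivatives]\label{prop:key}
Let $X$ be a Ricci limit space and $r\in(0,1]$. Then $\Phi_{j,r}$ is Lipschitz, and every test function $h$ satisfies
\begin{equation}\label{eq:key}
\|\langle\di h,\di\Phi_{j,r}\rangle\|_{L^2}\le C(n,j)\bigl(\|\Delta h\|_{L^2}+\|\di h\|_{L^2}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Constants depend only on $n$ and $j$.
Write $\Phi=\Phi_{j,r}=I/N$, where
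\[
I(y_0)=\int_{X^l}F(y_0,\ldots,y_l)\di\meas^{l},\qquad
F=G_j\bigl((\dist(y_a,y_b)/r)_{a<b}\bigr)\prod_{a=1}^l\psi(\dist(y_0,y_a)/r),
\]
and $N$ is defined in the same way with $1$ in place of $G_j$.
The integrand is a fixed $C^1$-function of the numbers $\dist(y_a,y_b)/r$, and it vanishes unless $y_1,\ldots,y_l\in B_r(y_0)$.
Put $V(y)=\meas(B_r(y))^l$. Doubling gives $|I|\le CV$ and $N\ge V/C$.
It also shows that $I$ and $N$ have Lipschitz constant at most $CV(y)/r$ on $B_r(y)$.
Hence $\Phi$ is $(C/r)$-Lipschitz.

\textbf{Step 1.} \textit{On a manifold $M$ as above, every smooth compactly supported vector field $\xi$ satisfies $\|\xi\Phi\|_{L^2}\le C\|\nabla\xi\|_{L^2}$.}

Let $\Xi=(\xi(y_0),\ldots,\xi(y_l))$ be the diagonal vector field on $M^{l+1}$.
The function $F$ is locally Lipschitz.
Differentiating under the integral in $y_0$, and using the divergence theorem in each of $y_1,\ldots,y_l$, we get for a.e.\ $y_0$
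\begin{equation}\label{eq:ibp}
\xi I(y_0)=\int_{M^l}\Bigl(\Xi F+F\sum_{a=1}^l\dive\xi(y_a)\Bigr)\di\meas^{l}.
\end{equation}
Put $S(y,z)=\int_0^1|\nabla\xi|(\gamma_{yz}(s))\di s$.
By the first variation formula, for a.e.\ $(y_a,y_b)$ and $\gamma=\gamma_{y_ay_b}$,
\[
|\Xi\,\dist(y_a,y_b)|=\frac1{|\dot\gamma|}\Bigl|\int_0^1\frac{\di}{\di s}\langle\xi(\gamma(s)),\dot\gamma(s)\rangle\di s\Bigr|\le\dist(y_a,y_b)\,S(y_a,y_b).
\]
All distances on the support of $F$ are at most $2r$.
So the factor $1/r$ from the chain rule cancels, and $|\Xi F|\le C\sum_{a<b}S(y_a,y_b)$.
The same computation applies to $N$, and $|\xi\Phi|\le C(|\xi I|+|\xi N|)/V$.

Set $W(y)=\fint_{B_{2r}(y)}S(y,z)^2\di\meas(z)$.
From \eqref{eq:ibp}, the Cauchy-Schwarz inequality and doubling we obtain
\[
|\xi\Phi|^2(y_0)\le CW(y_0)+C\fint_{B_r(y_0)}\bigl(W+|\nabla\xi|^2\bigr)\di\meas.
\]
Here the first term accounts for the pairs $(y_0,y_b)$, and the average accounts for the other pairs and for the divergences.
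Since $S(y,z)^2\le\int_0^1|\nabla\xi|^2(\gamma_{yz}(s))\di s$, Lemma \ref{lem:segment} gives $\int W\di\meas\le C\int|\nabla\xi|^2\di\meas$.
Integrating in $y_0$ and using \eqref{eq:average} proves the claim.

\textbf{Step 2.} \textit{Passage to the limit.}

Take $\xi=\nabla h$ in Step 1. Bochner's inequality \eqref{eq:bochner} gives \eqref{eq:key} for $h\in C_c^\infty(M)$.
It extends to all $h\in\mathcal D(\Delta)$, because $\di\Phi$ is bounded and $C_c^\infty(M)$ is dense in $\mathcal D(\Delta)$ for the graph norm \cite{Strichartz}.

Now let manifolds $M_i$ converge to $X$, let $\Phi^i$ be the moment on $M_i$, and choose $h_i$ by (C4).
The $\Phi^i$ are uniformly Lipschitz and converge locally uniformly to $\Phi$, by \eqref{eq:cont}.
Apply (C3) to $h_i$ and $\zeta\Phi^i$, where $\zeta$ is a Lipschitz function on $Z$ with bounded support that equals $1$ on $B_{R+1}(x)$.
Together with (C1) this gives
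\[
\|\langle\di h,\di\Phi\rangle\|_{L^2(B_R(x))}\le\liminf_{i\to\infty}\|\langle\di h_i,\di\Phi^i\rangle\|_{L^2(M_i)}\le C\bigl(\|\Delta h\|_{L^2}+\|\di h\|_{L^2}\bigr).
\]
Let $R\to\infty$.
\end{proof}

\section{Orientability of Ricci limit spaces}\label{sec:ori}
\subsection{Pairings with test forms}
In the next lemma nothing is assumed about the dimension of the limit.

\begin{lemma}\label{lem:pair}
Let $X_i\to X$, where $X_i$ has dimension $k$ and an orientation $\omega_i$, and let $\eta$ be a test $k$-form on $X$.
Then a subsequence of $\langle\omega_i,\eta_i\rangle$ converges strongly to some $u\in H^{1,2}(X)$, and $u^2=|\eta|^2$.
\end{lemma}
\begin{proof}
Put $u_i=\langle\omega_i,\eta_i\rangle\in H^{1,2}(X_i)$.
Write $\eta_i=f_0\di f_1\wedge\cdots\wedge\di f_k$, omitting the index $i$ on the factors, and let $L$ be a bound for all $|f_j|$ and $|\di f_j|$ that is independent of $i$.
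By \eqref{eq:rankone},
\[
u_i^2=|\eta_i|^2=f_0^2\det(\langle\di f_a,\di f_b\rangle)_{1\le a,b\le k}.
\]
By \eqref{eq:product}, the derivative of the right side along a vector field $v$ is
\[
2\Bigl\langle\eta_i,\ \di f_0(v)\,\di f_1\wedge\cdots\wedge\di f_k+f_0\sum_{j=1}^k\di f_1\wedge\cdots\wedge\Hess f_j(v,\cdot)\wedge\cdots\wedge\di f_k\Bigr\rangle.
\]
The derivative of the left side is $2u_i\di u_i(v)$.
Since $|\eta_i|=|u_i|$, and $\di u_i=0$ a.e.\ on $\{u_i=0\}$, it follows that
\[
|\di u_i|\le L^k\Bigl(|\di f_0|+\sum_{j=1}^k|\Hess f_j|\Bigr).
\]
Also $|u_i|\le L^k|f_0|$.
By \eqref{eq:bochner} and (C4), the $u_i$ are bounded in $L^\infty$ and in $H^{1,2}$.
Now (C2) gives $u$, and \eqref{eq:gram} gives $u^2=|\eta|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
For two orientations $\omega_1,\omega_2$ of a space of dimension $k$, put $\sigma=\langle\omega_1,\omega_2\rangle$.
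Then $\sigma=\pm1$ a.e.\ and $\omega_1=\sigma\omega_2$. We must show that $\sigma$ is constant.
For $J\in\mathbb N$ and $r\in(0,1]$ define the continuous functions
\[
Q_r:=\sum_{j=1}^J(\Phi_{j,r}-e_j^k)^2,\qquad A_r(y):=\int\sigma\di\mu_{y,r/2}.
\]

\textbf{Step 1.} \textit{There is $J=J(n,k)$ such that $Q_r(y)<1/J$ implies $A_r(y)\ne0$.}

Otherwise, for each $J=i$ there is a counterexample $X_i$, $y_i$, $\omega_{1,i}$, $\omega_{2,i}$, with sign $\sigma^i$.
Rescaling the distance and the measure multiplies unit $k$-forms by a constant and preserves test functions, so we may assume that $r=1$ and that $y_i$ is the base point.
Along a subsequence, $(X_i,y_i)$ converges to a Ricci limit space $(Y,y)$ and $\sigma^i\weakto\sigma^\infty$.
By \eqref{eq:cont} and Lemma \ref{lem:rec}, $B_1(y)$ is the unit ball of $\R^k$ with a multiple of Lebesgue measure.

Smooth functions with compact support in this ball are test functions on $Y$.
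Cutting off the constant $1$ and the coordinate functions, we obtain a test $k$-form $\eta$ with $|\eta|=1$ on $B_{1/2}(y)$.
By Lemma \ref{lem:pair} we may assume that $\langle\omega_{a,i},\eta_i\rangle\to u_a$ for $a=1,2$.
On the Euclidean ball $B_{1/2}(y)$ each $u_a$ is a Sobolev function with values $\pm1$, hence a constant $c_a=\pm1$.
Passing to the limit in
\[
\sigma^i|\eta_i|^2=\langle\omega_{1,i},\eta_i\rangle\langle\omega_{2,i},\eta_i\rangle
\]
by (C1) and \eqref{eq:gram}, we find $\sigma^\infty=c_1c_2$ on $B_{1/2}(y)$.
Thus $0=\int\sigma^i\di\mu_{y_i,1/2}\to c_1c_2$, a contradiction.

\textbf{Step 2.} \textit{There are locally Lipschitz functions $\sigma_r$ with $|\sigma_r|\le1$ such that, as $r\to0$, $\sigma_r\to\sigma$ a.e.\ and $\langle\di h,\di\sigma_r\rangle\to0$ in $L^1_{\mathrm{loc}}$ for every test function $h$.}

Fix $J$ as in Step 1. Choose a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac1{3J}]$ and $0$ on $[\frac1{2J},\infty)$, and set
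\[
\sigma_r:=\sgn(A_r)\,\chi(Q_r).
\]
On the open set $\{Q_r<\frac1J\}$ the function $\sgn(A_r)$ is locally constant and nonzero, by Step 1.
On the open set $\{Q_r>\frac1{2J}\}$ we have $\chi(Q_r)=0$.
So near every point $\sigma_r$ agrees with $\chi(Q_r)$ or with $-\chi(Q_r)$.
It is therefore locally Lipschitz, and
\[
|\langle\di h,\di\sigma_r\rangle|\le C\,1_{E_r}\sum_{j=1}^J|\langle\di h,\di\Phi_{j,r}\rangle|,\qquad E_r:=\Bigl\{\frac1{3J}\le Q_r\le\frac1{2J}\Bigr\},
\]
with $C$ independent of $r$.
At a.e.\ point $Q_r\to0$ by \eqref{eq:regular}, and $A_r\to\sigma$ by the Lebesgue differentiation theorem.
Hence $\sigma_r\to\sigma$ and $1_{E_r}\to0$ a.e.
For each compact set $K$, Proposition \ref{prop:key} now gives
\[
\int_K|\langle\di h,\di\sigma_r\rangle|\di\meas\le C\,\meas(K\cap E_r)^{1/2}\bigl(\|\Delta h\|_{L^2}+\|\di h\|_{L^2}\bigr)\to0 .
\]

\textbf{Step 3.} \textit{The function $\sigma$ is constant.}

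Let $\zeta$ be a Lipschitz function with compact support, and put $u=\zeta\sigma$.
For a test function $h$,
\[
\int_X\zeta\sigma_r\Delta h\di\meas=-\int_X\sigma_r\langle\di\zeta,\di h\rangle\di\meas-\int_X\zeta\langle\di\sigma_r,\di h\rangle\di\meas.
\]
Letting $r\to0$, Step 2 yields $|\int u\Delta h\di\meas|\le\|\di\zeta\|_{L^2}\|\di h\|_{L^2}$.
By (R3) we may take $h=P_{2t}u$. As the heat flow decreases the energy,
\[
\|\di P_tu\|_{L^2}^2=-\int_Xu\,\Delta P_{2t}u\di\meas\le\|\di\zeta\|_{L^2}\|\di P_{2t}u\|_{L^2}\le\|\di\zeta\|_{L^2}\|\di P_tu\|_{L^2}.
\]
So $P_tu$ stays bounded in $H^{1,2}(X)$ as $t\to0$, and $u\in H^{1,2}(X)$.
Thus $\sigma$ is a locally Sobolev function with at most two values. By (R1) it is constant. \qed

\begin{remark}[Constancy of the dimension]\label{rem:dim}
The same argument shows that one of the sets $\mathcal R^k$ has full measure, which is a theorem of Colding-Naber \cite{CN}.
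Section \ref{sec:mom} does not use this fact.
Fix $k$. By Lemma \ref{lem:rec} we can choose $J$ so that $\sum_{j\le J}(e_j^l-e_j^k)^2>1/J$ for all $l\le n$ with $l\neq k$.
Put $\sigma_r=\chi(Q_r)$.
By (R2) and \eqref{eq:regular}, $\sigma_r\to1_{\mathcal R^k}$ and $1_{E_r}\to0$ a.e.
Steps 2 and 3 then show that $1_{\mathcal R^k}$ is constant a.e.
\end{remark}

\subsection{Stability}\label{sec:stable}
Let $r_z=\dist(z,\cdot)$.
For uniformly bounded $k$-forms, strong $L^p_{\mathrm{loc}}$-convergence of $\omega_i$ to $\omega$ in the sense of \cite{HondaLp} means two things.
First, $\limsup_i\|\omega_i\|_{L^p(B_R(x_i))}\le\|\omega\|_{L^p(B_R(x))}$ for all $R>0$.
Second, whenever $y_i\to y$, $z_i^j\to z^j$ and $r>0$,
\begin{equation}\label{eq:weakforms}
\int_{B_r(y_i)}\langle\omega_i,\di r_{z_i^1}\wedge\cdots\wedge\di r_{z_i^k}\rangle\di\meas_i\to\int_{B_r(y)}\langle\omega,\di r_{z^1}\wedge\cdots\wedge\di r_{z^k}\rangle\di\meas.
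\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $k=\dim X$. By (R3) there are test $k$-forms $\eta^1,\eta^2,\ldots$ such that the sets $\{\eta^a\ne0\}$ cover almost all of $X$.
By Lemma \ref{lem:pair} and a diagonal argument, we may pass to a subsequence along which $u_i^a:=\langle\omega_i,\eta_i^a\rangle\to u^a$ for every $a$.
From \eqref{eq:rankone} on $X_i$ and \eqref{eq:gram} we get
\[
u^au^b=\langle\eta^a,\eta^b\rangle\qquad\text{for all }a,b.
\]
Hence the forms $\eta^a/u^a$, defined on $\{\eta^a\ne0\}$, have norm one, and any two of them have inner product one where both are defined.
They therefore agree on overlaps and define a unit $k$-form $\omega$ with $\eta^a=u^a\omega$ for all $a$.

We claim that every admissible sequence of forms $\theta_i$ with limit $\theta$ satisfies
\begin{equation}\label{eq:claim}
v_i:=\langle\omega_i,\theta_i\rangle\to\langle\omega,\theta\rangle.
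\end{equation}
Indeed, $v_iu_i^a=\langle\theta_i,\eta_i^a\rangle$ by \eqref{eq:rankone}.
So any weak subsequential limit $v$ of $v_i$ satisfies $vu^a=\langle\theta,\eta^a\rangle=\langle\omega,\theta\rangle u^a$ for all $a$, which forces $v=\langle\omega,\theta\rangle$.
Moreover $v_i^2=|\theta_i|^2\to|\theta|^2=\langle\omega,\theta\rangle^2$, where the last equality uses $\dim X=k$.
This proves \eqref{eq:claim}.

For a test $k$-form $\eta$, \eqref{eq:claim} and Lemma \ref{lem:pair} give $\langle\omega,\eta\rangle\in H^{1,2}(X)$. Thus $\omega$ is an orientation.

It remains to check the convergence.
If $z_i\to z$, then $g_i=\max\{\rho-r_{z_i},0\}$ is admissible, because it converges uniformly and $|\di g_i|=1_{B_\rho(z_i)}$ a.e.
For large $\rho$ we have $\di g_i=-\di r_{z_i}$ on $B_r(y_i)$.
So \eqref{eq:claim} and (C1) give \eqref{eq:weakforms}.
The $L^p$-norms on balls converge because $|\omega_i|=1$ and $|\omega|=1$.
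\end{proof}

\end{document}
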